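\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\J}{\mathcal{J}}
\newcommand{\proofbox}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\bf Non-Locality without Ostrogradski's Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a class of interacting theories with non-locality of finite extent whose Hamiltonian is non-negative on every solution, at any coupling. This disproves the general instability claim of Woodard (hep-th/0006207). For a non-local quartic oscillator whose mass times range is large enough, we also reduce the constrained field formulation of Bering (hep-th/0007192) to an unconstrained Hamiltonian system of finite dimension. The reduction is exact and discards no solution.
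\end{abstract}

\section{Motivations}

Bering's construction \cite{bering}, like those of \cite{lv,gkl,woodard}, turns a Lagrangian that is non-local in time into a constrained Hamiltonian field theory in $1+1$ dimensions. It does not tell us which points of phase space lie on a trajectory, or which values the Hamiltonian takes there. Finding the trajectories has remained the hardest step of the formalism \cite{hl}. The closing section of \cite{bering} asks, for discrete non-locality, whether the fields can be avoided, and succeeds only after changing the theory.

Woodard \cite{woodard} argued that for non-locality of finite extent the Hamiltonian is linear in infinitely many momenta, and hence is never bounded from below. In his reply \cite{reply} to Llosa \cite{llosa} he stressed that the claim is about the energy, and that solutions may not be discarded because they grow; see also \cite{woodard26}.

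We shall give counterexamples on these terms. The main one is the action
\begin{equation}
S=\int\! dt\,\Big(\hf|\dot q|^2-\hf m^2|q|^2\Big)
-\frac{\lambda}{4\Delta}\iint\! dt\,ds\;\kappa\Big(\frac{t-s}{\Delta}\Big)\,|q(t)|^2|q(s)|^2 .
\label{model}
\end{equation}
Here $q\in\R^N$ and $m,\lambda,\Delta>0$. The profile $\kappa$ is smooth, even, supported in $[-1,1]$, non-increasing on $[0,1]$, and has unit integral. We prove the following.
\begin{itemize}
\item For all $m,\lambda,\Delta$, every solution on $\R$ obeys $H\ge\hf m^2\sup|q|^2$, so there are neither negative energies nor runaways. Every initial position and velocity is attained (Theorem~\ref{thexist}). Positivity holds for a much larger class of Lagrangians, and even for solutions that last only for a time $2\Delta$ (Theorem~\ref{thpos}).
\item If $m\Delta$ exceeds a constant independent of $\lambda$, the set of {\em all} solutions is a symplectic manifold of dimension $2N$. The non-local equation then has exactly the same solutions as a local equation of second order (Theorem~\ref{thlocal}).
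\end{itemize}

Earlier reductions work with a selected family of solutions. Perturbative reduction \cite{jlm,ew} keeps formal power series in the coupling, and gives a Hamiltonian that is bounded below to lowest order \cite{chy}. The inertial manifolds of Ryabov, Driver and Chicone \cite{chicone} require small delays. The closest rigorous result is that of Bakker and Scheel \cite{bs}, who obtain a symplectic structure on the center manifolds \cite{fs} of small bounded solutions. Heredia and Llosa \cite{hl2} give a Lyapunov stable non-local model, but it is linear and its energy is indefinite. Positive energy is known for certain maximally non-local actions \cite{bnw}, which have infinite extent and are explicitly excluded in \cite{woodard}.

Our results concern classical mechanics. We make no claim about relativistic field theory, quantization, or discrete non-locality. For small $m\Delta$ we prove uniqueness only outside a bounded set of initial data.

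\section{Lagrangian}

A {\em path} is a $C^2$ map $q:\R\to\R^N$, with no condition at infinity. Let $V$ and $g$ be smooth real functions on $\R^N$, and write
\begin{equation}
\rho(t)=g(q(t)),\qquad \rho_t(x)=\rho(t+x),\quad 0\le x\le\Delta .
\end{equation}
We consider Lagrangians of the form
\begin{equation}
L[q](t)=\hf|\dot q(t)|^2-V(q(t))-W[\rho_t].
\label{lag}
\end{equation}
Here $W$ is a continuously differentiable functional on $C[0,\Delta]$ with
\begin{equation}
\delta W[\sigma]=\alpha[\sigma]\,\delta\sigma(0)+\int_0^\Delta\! dx\;w[\sigma](x)\,\delta\sigma(x),
\end{equation}
where $\alpha$ and $w$ are continuous in $(\sigma,x)$. We put $w[\sigma](x)=0$ for $x>\Delta$. The equation of motion is $E=0$, where
\begin{equation}
E=\ddot q+\nabla V(q)+F\,\nabla g(q),\qquad
F(t)=\alpha[\rho_t]+\int_0^\Delta\! dx\;w[\rho_{t-x}](x).
\label{eom}
\end{equation}
A {\em solution} is a path with $E=0$ on all of $\R$, unless an interval is specified.

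\section{Monotone Non-Locality}

We call the non-locality {\em monotone} if two conditions hold.
\begin{itemize}
\item[(M1)] For each $\sigma$ with values in the range of $g$, the function $w[\sigma]$ is non-increasing on $[0,\infty)$. In particular it is non-negative.
\item[(M2)] Replacing $\rho(t)$ by $\rho(-t)$ replaces $F(t)$ by $F(-t)$.
\end{itemize}
The first example is the {\em pair interaction}
\begin{equation}
W[\sigma]=\hf\,\sigma(0)\int_0^\Delta\! dx\;k(x)\,\sigma(x),\qquad g\ge0,
\label{pair}
\end{equation}
with $k$ continuous, non-negative and non-increasing on $[0,\Delta]$. We extend $k$ to an even function that vanishes for $|x|>\Delta$. Then $w=\hf\sigma(0)k$ and $F=\hf k*\rho$, where $*$ is convolution. The second example is
\begin{equation}
W[\sigma]=\Phi\Big(\int_0^\Delta\! dx\;\sigma(x)\Big),
\label{window}
\end{equation}
with $\Phi$ smooth and $\Phi'\ge0$ on the range of the integral. Here $w$ is constant on $[0,\Delta]$, and $F(t)$ is an integral over all windows of length $\Delta$ that contain $t$. Both examples satisfy (M1) and (M2), and so do their sums with a common $g$.

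\section{Momenta}

In the formulation of \cite{bering}, Hamilton's equations and the first class constraints say that, up to gauge, $Q(x,t)=q(x+t)$ for a solution $q$, and that
\begin{equation}
P(x,t)=\int_0^\infty\! du\;\frac{\delta L[Q](t-u)}{\delta Q(x+u,t-u)} .
\end{equation}
The same momentum is used in \cite{lv,gkl,woodard}. For $x<0$ the integral equals $-E(t+x)=0$. Altogether, the Lagrangian \eqref{lag} gives
\begin{equation}
\begin{aligned}
P(x,t)&=\dot q(t)\,\delta(x)-\theta(x)\,\Pi(x,t)\,\nabla g(q(t+x)),\\
\Pi(x,t)&=\int_0^\infty\! du\;w[\rho_{t-u}](x+u).
\end{aligned}
\label{mom}
\end{equation}
By (M1), {\em the function $x\mapsto\Pi(x,t)$ is non-negative and non-increasing}. It vanishes for $x\ge\Delta$. The momenta that occur are thus far from arbitrary, and linearity of the Hamiltonian in $P$ does not decide its sign.

\section{Hamiltonian}

Inserting \eqref{mom} into $H=\int dx\,P\cdot\partial_xQ-L$ yields
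\begin{equation}
H(t)=\hf|\dot q|^2+V(q)+W[\rho_t]-\int_0^\Delta\! dx\;\Pi(x,t)\,\dot\rho(t+x).
\label{ham}
\end{equation}
We use this expression for arbitrary paths. It depends only on $q$ in $[t-\Delta,t+\Delta]$. The last integral equals $\iint_{s<t<s'}w[\rho_s](s'-s)\,\dot\rho(s')\,ds\,ds'$, so its time derivative is
\[
\int_0^\Delta\! dx\;w[\rho_t](x)\,\dot\rho(t+x)-\dot\rho(t)\int_0^\Delta\! dx\;w[\rho_{t-x}](x)
=\frac{d}{dt}W[\rho_t]-F\dot\rho .
\]
Hence every path obeys the Noether identity
\begin{equation}
\dot H=\dot q\cdot E .
\label{noether}
\end{equation}

\begin{lemma}\label{lemwindow}
Let $H'(t)$ be a functional of $q(t+\cdot)$ restricted to a bounded window. If it obeys \eqref{noether} for all paths and agrees with $H$ on a constant path, then $H'=H$.
\end{lemma}

{\em Proof.} The difference $H'-H$ is independent of $t$ along every path. Any bounded piece of a path can be joined to the given constant path. \proofbox

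By (M2) the lemma applies to $H'[q](t)=H[q(-\,\cdot)](-t)$. Thus {\em $H$ is invariant under time reversal}. The lemma also shows that the energy is unchanged when terms of $L$ are shifted or smeared in time, since this alters neither $E$ nor the value of $L$ on constant paths. After smearing, \eqref{model} has a smooth density of compact support, as required in \cite{bering}.

\section{Positive Energy}

Since $H$ is conserved, we may evaluate it at a time of our choice. We choose a maximum of $\rho$, in the spirit of Razumikhin's method for delay equations \cite{hale}.

\begin{theorem}\label{thpos}
Let the non-locality be monotone, and let $E=0$ on an interval $[t_1,t_2]$ of length at least $2\Delta$. If $t_*$ maximizes $\rho$ on $[t_1,t_2]$, then the constant value of $H$ on this interval satisfies
\begin{equation}
H\ \ge\ \hf|\dot q(t_*)|^2+V(q(t_*))+\inf W .
\label{pos}
\end{equation}
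The infimum is over all $\sigma$ with values in the range of $g$. In particular, $H\ge0$ if $V$ and this infimum are non-negative.
\end{theorem}

{\em Proof.} At least one of the intervals $[t_*,t_*+\Delta]$ and $[t_*-\Delta,t_*]$ lies in $[t_1,t_2]$. By time reversal we may assume that the first one does. Since $\Pi$ is non-negative and non-increasing, Bonnet's second mean value theorem gives an $x_1\in[0,\Delta]$ with
\[
\int_0^\Delta\! dx\;\Pi(x,t_*)\,\dot\rho(t_*+x)=\Pi(0,t_*)\big[\rho(t_*+x_1)-\rho(t_*)\big]\le0 .
\]
Now evaluate \eqref{ham} at $t_*$. \proofbox

The hypotheses of \cite{woodard} are that $L$ depends on $q$ in $[t,t+\Delta]$, contains no derivatives at the two endpoints, and mixes the endpoints. For $N=1$, consider
\begin{equation}
L=\hf\dot q(t+\tfrac\Delta2)^2-\hf m^2q(t+\tfrac\Delta2)^2-\tfrac14\Big(\int_0^\Delta\! dx\;g(q(t+x))\Big)^2,\qquad g\ge0 .
\label{counter}
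\end{equation}
The mixing is
\[
\frac{\delta^2L[q](t)}{\delta q(t)\,\delta q(t+\Delta)}=-\hf\, g'(q(t))\,g'(q(t+\Delta)).
\]
It is generically non-zero for $g=q^2$, and it vanishes nowhere for $g=1+\tanh q$. Nevertheless $H\ge0$ by Theorem~\ref{thpos}. A history with negative energy cannot be continued as a solution even for a time $2\Delta$.

The theory \eqref{counter} has the same equation of motion and energy as the pair interaction with $k(x)=\max(\Delta-|x|,0)$. The next section therefore shows that, for both choices of $g$, it has solutions with arbitrary initial position and velocity.

\section{Existence}

From now on we take the pair interaction \eqref{pair} with $V=\hf m^2|q|^2$ and $m>0$. We assume that $k$ is Lipschitz on $\R$ and that $k(0)>0$. Then $\Pi(x,t)=\hf\int_{s<t}k(t+x-s)\rho(s)\,ds$, and an integration by parts in \eqref{ham} gives
\begin{equation}
2H=|\dot q|^2+m^2|q|^2+\rho\,(k*\rho)+\iint_{s<t<s'}\! ds\,ds'\;k'(s'-s)\,\rho(s)\rho(s').
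\label{hpair}
\end{equation}
Suppose that $\rho_*=\sup_\R\rho$ is finite. The double integral is non-positive. Replacing $\rho(s')$ by $\rho_*$ bounds its modulus by $\rho_*\int_{s<t}k(t-s)\rho(s)\,ds$. Replacing $\rho(s)$ instead gives the same bound with the integral over $s>t$. Taking the mean of the two bounds, we find at every time
\begin{equation}
|\dot q|^2+m^2|q|^2+(\rho-\hf\rho_*)\,k*\rho\ \le\ 2H\ \le\ |\dot q|^2+m^2|q|^2+\rho\,(k*\rho).
\label{sandwich}
\end{equation}

\begin{theorem}\label{thexist}
Let $g=|q|^2$. Every solution obeys $m^2|q(t)|^2\le2H$ for all $t$. For each $(q_0,v_0)\in\R^{2N}$ there is a solution with $q(0)=q_0$ and $\dot q(0)=v_0$. The existence statement also holds for any $g\ge0$ such that $g$ and $\nabla g$ are bounded.
\end{theorem}

{\em Proof.} The bound is Theorem~\ref{thpos} on the intervals $[-n,n]$.

Next let $g$ and $\nabla g$ be bounded, and put $A=(\|k\|_1+\|k'\|_1)\sup g$. The functions $F:\R\to[0,A]$ with Lipschitz constant at most $A$ form a convex set that is compact for locally uniform convergence. For such an $F$, let $q_F$ solve the ordinary differential equation $\ddot q+m^2q+F\nabla g(q)=0$ with the given data. The map $F\mapsto\hf k*g(q_F)$ sends the set continuously into itself. The Schauder--Tychonoff theorem provides a fixed point, and hence a solution.

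For $g=|q|^2$, apply this result to $\chi(|q|^2)$. We take $\chi$ smooth, concave, equal to the identity on $[0,R]$, and eventually constant. Then $0\le\chi'\le1$ and $s\chi'(s)\le\chi(s)$, so $|\dot\rho|\le2\sqrt\rho\,|\dot q|$. In what follows the constants $C,c>0$ are independent of $R$.

Suppose $\rho_*\ge1$. The upper bound in \eqref{sandwich} at $t=0$ gives $H\le C\rho_*$. Wherever $\rho\ge\hf\rho_*$, the lower bound gives $|\dot q|^2\le C\rho_*$, and so $|\dot\rho|\le C\rho_*$. Choose $t$ with $\rho(t)\ge\frac34\rho_*$. Then $\rho\ge\hf\rho_*$ on $[t-c,t+c]$, whence $(k*\rho)(t)\ge c\rho_*$. The lower bound at $t$ now reads $c\rho_*^2\le2H\le C\rho_*$. Thus $\rho_*$ is bounded independently of $R$. For large $R$ the cutoff is never reached. \proofbox

\section{Quartic Oscillator}

We turn to the model \eqref{model}. Measuring $t$ in units of $\Delta$ and $q$ in units of $1/(\Delta\sqrt\lambda)$ removes $\lambda$ and $\Delta$ from the equation of motion, and replaces $m$ by $m\Delta$. The equation becomes
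\begin{equation}
\ddot q+Uq=0,\qquad U=m^2+k*\rho,\qquad \rho=|q|^2,\qquad k=\kappa .
\label{quartic}
\end{equation}
By Theorem~\ref{thexist} all solutions are bounded, and they are clearly smooth. We keep $\kappa$ and $N$ fixed. Constants $C$ are now independent of $m$ and of the solution.

Let $M=\inf U$. Let $\Lambda=\Lambda(q_0,v_0)\ge m^2$ be the positive root of
\begin{equation}
\Lambda^2=\big(m^2+\hf|q_0|^2\big)\Lambda+\hf|v_0|^2 .
\label{lambda}
\end{equation}
This would be the squared frequency if $k*\rho$ were replaced by the average of $\rho$ over all times, as in the models of \cite{bnw}.

\begin{lemma}\label{lemapriori}
Every solution satisfies $\rho_*+\sup|\dot q|+\Lambda\le C(1+M)$.
\end{lemma}

{\em Proof.} From \eqref{sandwich} and \eqref{quartic},
\[
(\rho-\hf\rho_*)\,U\ \le\ 2H\ \le\ |\dot q|^2+U\rho\ =\ \hf\ddot\rho+2U\rho .
\]
Letting $\rho$ approach $\rho_*$ on the left gives $\hf\rho_*M\le2H$. Hence at all times
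\begin{equation}
\hf\rho_*M\le\hf\ddot\rho+2U\rho .
\label{virial}
\end{equation}
Choose $t$ with $U(t)\le2M$. Since $U>0$ and $|\ddot U|\le C\rho_*$, we have
\[
U(t+x)\le U(t+x)+U(t-x)\le4M+C\rho_*x^2 .
\]
Let $\ell$ be so small that $k\ge\hf k(0)$ on $[-\ell,\ell]$. Then $\int_{t-\ell}^{t+\ell}\rho\le CM$. Multiply \eqref{virial} at time $s$ by $k((s-t)/\ell)$, integrate, and move the two derivatives onto $k$. After division by $M$ we get
\[
\rho_*\ell\le C\big(\ell^{-2}+M+\rho_*\ell^2\big),
\]
with $C$ independent of $\ell$. Fixing $\ell$ with $C\ell\le\hf$ gives $\rho_*\le C(1+M)$. Next, Landau's inequality gives
\begin{equation}
\sup|\dot q|^2\le4\sup|q|\,\sup|\ddot q|\le4\rho_*(m^2+\rho_*).
\label{landau}
\end{equation}
Finally, $m^2\le M$ and $\Lambda\le m^2+\hf|q_0|^2+|v_0|$. \proofbox

\section{Adiabatic Invariant}

Let $U$ be any smooth positive function and $q$ any path. Put $b=U^{-1/2}$, $\rho=|q|^2$ and $E=\ddot q+Uq$. We shall use the adiabatic approximation to the Ermakov--Lewis invariant \cite{lewis},
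\begin{equation}
Y=\hf\big(\rho/b+b|\dot q|^2\big)-\hf\dot b\,q\cdot\dot q+\tfrac14\ddot b\,\rho .
\label{ydef}
\end{equation}
It obeys two exact identities:
\begin{align}
\dot Y&=\tfrac14 b^{(3)}\rho+E\cdot\big(b\dot q-\hf\dot b\,q\big),\label{ydot}\\
\rho&=bY-\tfrac14\partial_t^2(b^2\rho)+\tfrac54\partial_t(b\dot b\rho)-\tfrac14(3\dot b^2+4b\ddot b)\rho+\hf b^2\,q\cdot E .\label{rhoid}
\end{align}
The first follows by differentiation. The second follows by inserting $|\dot q|^2=\hf\ddot\rho+U\rho-q\cdot E$ into \eqref{ydef}.

For a solution of \eqref{quartic} with $M\ge1$, Lemma~\ref{lemapriori} gives
\begin{equation}
\rho+|\dot q|+|U^{(j)}|\le CM,\qquad |b^{(j)}|\le CM^{-1/2},\qquad 0\le j\le3 .
\label{sizes}
\end{equation}
Consequently $|Y|\le CM^{3/2}$ and $|\dot Y|\le CM^{1/2}$.

\begin{lemma}\label{lemconst}
Put $\tau=1-m^2/\Lambda\in[0,1]$. As $\Lambda\to\infty$,
\begin{equation}
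U(t)=\Lambda\,\big(1+o(1)\big),\qquad Y(t)=\Lambda^{3/2}\big(\tau+o(1)\big),
\end{equation}
uniformly in $t\in\R$, in $m$, and in the solution.
\end{lemma}

{\em Proof.} Take any sequence of masses and solutions with $\Lambda\to\infty$, and any times $t_n$. It suffices to prove the claim at $t_n$ along a subsequence. By Lemma~\ref{lemapriori}, $M\to\infty$. We may assume that $m^2/M\to\nu$ and $H/M^2\to e$.

By \eqref{sizes}, along a further subsequence $U(t_n+\cdot)/M$ converges locally uniformly to a function $u$ with $1\le u\le C$. Likewise $Y(t_n+\cdot)/M^{3/2}$ converges to a constant $y$. The functions $b^2\rho$, $b\dot b\rho$ and $(3\dot b^2+4b\ddot b)\rho$ are uniformly bounded. So \eqref{rhoid} shows that $\rho(t_n+\cdot)/M\to yu^{-1/2}$ as distributions, and by boundedness also weak-$*$ in $L^\infty$. In particular $y\ge0$ and
\[
u=\nu+y\,k*u^{-1/2}.
\]
With $\gamma=\sup u/\inf u\ge1$, it follows that
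\[
\sup u\le\nu+y(\inf u)^{-1/2}\le\sqrt\gamma\,\big(\nu+y(\sup u)^{-1/2}\big)\le\sqrt\gamma\,\inf u .
\]
Hence $\gamma=1$. Thus $u$ is constant, $y=\sqrt u\,(u-\nu)$, and the weak limit of $\rho/M$ is $u-\nu\ge0$.

Now evaluate \eqref{hpair} at $t_n$. Its first three terms add up to $2Y/b+O(M^{3/2})$. The double integral passes to the weak limit, because the two factors of $\rho$ depend on different variables. Since $\iint_{s<0<s'}k'(s'-s)\,ds\,ds'=-\hf$, we obtain
\[
e=u(u-\nu)-\tfrac14(u-\nu)^2=\nu(u-\nu)+\tfrac34(u-\nu)^2 .
\]
The right side is strictly increasing for $u\ge\nu$. So $u$ is fixed by $\nu$ and $e$, whatever times are chosen. Times with $U/M\to1$ show that $u=1$, and then $y=1-\nu$.

It remains to see that $\Lambda/M\to1$. The choice $t_n=0$ gives $|q_0|^2/M+|v_0|^2/M^2\to2(1-\nu)$. By \eqref{lambda}, $\Lambda/M$ is therefore the positive root of $x^2=A_nx+B_n$, where $A_n,B_n\ge0$ and $A_n+B_n\to1$. This root lies between $1$ and $A_n+B_n$. \proofbox

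\section{Uniqueness}

As in center manifold theory \cite{fs}, we use the weighted norms $\|\xi\|_\mu=\sup_te^{-\mu|t|}|\xi(t)|$. The linearization of \eqref{quartic} about a solution is the formally symmetric operator
\begin{equation}
\J\xi=\ddot\xi+U\xi+2\big(k*(q\cdot\xi)\big)\,q .
\end{equation}

\begin{lemma}\label{lemest}
Fix $0<\mu_0<\hf$. There are $\Lambda_0,\epsilon_0>0$ with the following property. Let $q$ be a solution with $\Lambda\ge\Lambda_0$, let $\mu_0\le\mu\le\hf$, and suppose that either
\begin{itemize}
\item[(i)] $\xi=\tilde q-q$ and $f=0$, where $\tilde q$ is a solution with $|\tilde\Lambda/\Lambda-1|\le\epsilon_0$, or
\item[(ii)] $\xi$ is any path with $\|\xi\|_\mu<\infty$, and $f=\J\xi$.
\end{itemize}
Then
\begin{equation}
\|\xi\|_\mu+\|\dot\xi\|_\mu\le KD,\qquad D=|\xi(0)|+|\dot\xi(0)|+\|f\|_\mu ,
\label{est}
\end{equation}
where $K$ stays bounded as long as $\Lambda$ does.
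\end{lemma}

{\em Proof.} In case (i), $\delta$ denotes the difference of a quantity between $\tilde q$ and $q$. In case (ii) it denotes the first variation in the direction $\xi$, and we put $\tilde q=q$. In both cases $\delta E=f$ and
\begin{equation}
\delta\rho=(q+\tilde q)\cdot\xi,\qquad\delta U=k*\delta\rho,\qquad\ddot\xi+U\xi=G:=f-\tilde q\,\delta U .
\end{equation}
We drop the index $\mu$ and note that $\|\delta U\|$ is finite. Constants $C$ may depend on $\mu_0$ but not on $\Lambda$. The constants in $O(D)$ may grow like a power of $\Lambda$. The symbol $o(1)$ means arbitrarily small once $\Lambda_0$ is large and $\epsilon_0$ is small. By Lemma~\ref{lemconst}, the bounds \eqref{sizes} hold for $q$ and $\tilde q$ with $\Lambda$ in place of $M$.

{\em Step 1: $\xi$ is controlled by $\delta U$.} Let $Y_\xi$ be the expression \eqref{ydef} with $\xi$ in place of $q$ and the same $b$. For large $\Lambda$ it is comparable to $\Lambda^{1/2}|\xi|^2+\Lambda^{-1/2}|\dot\xi|^2$. By \eqref{ydot},
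\[
|\dot Y_\xi|\le C\Lambda^{-1}Y_\xi+C\Lambda^{-1/4}|G|\,Y_\xi^{1/2}.
\]
Once $C/\Lambda\le\mu_0$, Gronwall's inequality gives $\|Y_\xi^{1/2}\|\le C\Lambda^{-1/4}\|G\|+O(D)$. Since $|\tilde q|\le C\Lambda^{1/2}$, we find
\begin{equation}
\|\xi\|+\Lambda^{-1/2}\|\dot\xi\|\le C\|\delta U\|+O(D).
\label{step1}
\end{equation}

{\em Step 2: derivatives.} From \eqref{step1} and $\delta U^{(j)}=k^{(j)}*\delta\rho$ we get, for $j\le3$,
\begin{equation}
\|\delta\rho\|+\|\delta U^{(j)}\|\le C\Lambda^{1/2}\|\delta U\|+O(D).
\label{step2a}
\end{equation}
Taylor's formula with step $\Lambda^{-1/4}$ improves the bound on the first derivative:
\[
|\delta\dot U(0)|\le C\big(\Lambda^{1/4}\|\delta U\|+\Lambda^{-1/4}\|\delta\ddot U\|\big)\le C\Lambda^{1/4}\|\delta U\|+O(D).
\]
Now $\Lambda^{1/2}b^{(j)}$ is a fixed smooth function of $U/\Lambda,\dots,U^{(j)}/\Lambda$, and these arguments stay in a compact convex subset of its domain. Therefore
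\begin{equation}
\|\delta b^{(j)}\|\le C\Lambda^{-1}\|\delta U\|+O(D),\qquad
|\delta\dot b(0)|\le C\Lambda^{-5/4}\|\delta U\|+O(D).
\label{step2b}
\end{equation}

{\em Step 3: the invariant.} Apply $\delta$ to \eqref{ydot}. By \eqref{sizes}, \eqref{step2a} and \eqref{step2b} we have $\|\delta\dot Y\|\le C\|\delta U\|+O(D)$. Integration gives a bound of the same form for $\|\delta Y-\delta Y(0)\|$.

Next apply $\delta$ to \eqref{ydef} at $t=0$. Variations of $q_0$ and $v_0$ contribute $O(D)$. By \eqref{step2b} and $|q_0\cdot v_0|\le C\Lambda^{3/2}$, the last two terms contribute at most $C\Lambda^{1/4}\|\delta U\|+O(D)$. By Lemma~\ref{lemconst}, the variation of $b$ in the first term contributes $\Lambda^{1/2}(\beta+o(1))\,\delta U(0)$, where
\[
\beta=\frac{|q_0|^2}{4\Lambda}-\frac{|v_0|^2}{4\Lambda^2}.
\]
Equation \eqref{lambda} shows that $|\beta|\le\tau/2$. In total,
\begin{equation}
\big\|\Lambda^{-1/2}\delta Y-\beta\,\delta U(0)\big\|\le o(1)\|\delta U\|+O(D).
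\label{step3}
\end{equation}

{\em Step 4: closing the estimate.} Apply $\delta$ to \eqref{rhoid}, convolve with $k$, and move the outer derivatives onto $k$. The left side becomes $\delta U$. By Step 2, the variations of $b^2\rho$, $b\dot b\rho$ and $(3\dot b^2+4b\ddot b)\rho$ have norm at most $C\Lambda^{-1/2}\|\delta U\|+O(D)$. The last term of \eqref{rhoid} contributes $O(D)$. In $\delta(bY)=b\,\delta Y+\tilde Y\delta b$ we use \eqref{step3}, together with $\tilde Y\delta b=-(\tau/2+o(1))\,\delta U$ from Lemma~\ref{lemconst}. The result is
\begin{equation}
\delta U+\frac\tau2\,k*\delta U=\beta\,\delta U(0)+R,\qquad\|R\|\le o(1)\|\delta U\|+O(D).
\end{equation}
The constant $c=\beta\,\delta U(0)/(1+\tau/2)$ obeys $|c|\le\frac13\|\delta U\|$, and
\[
(\delta U-c)+\frac\tau2\,k*(\delta U-c)=R .
\]
The operator $\frac\tau2k*$ has norm at most $\hf e^{1/2}<\frac56$. Hence $\|\delta U-c\|\le6\|R\|$, and
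\[
\|\delta U\|\le\big(\tfrac13+o(1)\big)\|\delta U\|+O(D).
\]
Thus $\|\delta U\|=O(D)$, and \eqref{step1} gives \eqref{est}. \proofbox

Two solutions with the same initial data have the same $\Lambda$ and $D=0$. So {\em data with $\Lambda\ge\Lambda_0$ belong to exactly one solution}.

\section{Differentiability}

Fix an integer $r\ge3$ and take $\mu_0=1/(2r+2)$. In this section and the next we assume $m^2\ge\Lambda_0$. Then $\Lambda\ge\Lambda_0$ always, and each $z=(q_0,v_0)\in\R^{2N}$ determines a unique solution $q_z$.

Let $X_\mu$ carry the norm $\|\xi\|_\mu+\|\dot\xi\|_\mu$. We claim that for $j\le r$ the $z$-derivatives of $q_z$ of order $j$ exist, are locally bounded in $X_{j\mu_0}$, and are locally Lipschitz in $X_{(j+1)\mu_0}$. For $j=0$ this follows from \eqref{sizes}, Lemma~\ref{lemconst} and Lemma~\ref{lemest}(i).

Assume the claim up to order $j<r$. The difference quotients of a derivative of order $j$ are then bounded in $X_{(j+1)\mu_0}$. By the equation of motion and the Arzel\`a--Ascoli theorem, they have limit points in $C^2_{\rm loc}$. Each limit point lies in $X_{(j+1)\mu_0}$, has prescribed initial data, and solves the formally differentiated equation $\J_z\xi=f_z$. Here $f_z$ is a sum of trilinear terms of total order $j+1$ in the derivatives of order at most $j$. Lemma~\ref{lemest}(ii) shows that there is only one limit point. So the derivative $\xi_z$ of order $j+1$ exists and obeys the stated bound. Moreover,
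\[
\J_z(\xi_z-\xi_{z'})=f_z-f_{z'}+(\J_{z'}-\J_z)\,\xi_{z'} .
\]
Weights add under products, so the right side is $O(|z-z'|)$ in the norm $\|\cdot\|_{(j+2)\mu_0}$. As $(j+2)\mu_0\le\hf$, Lemma~\ref{lemest}(ii) gives the Lipschitz bound. This proves the claim.

The solutions therefore form a $C^r$ manifold with the global chart $z$. Its tangent vectors lie in $X_{\mu_0}$. Conversely, by Lemma~\ref{lemest}(ii), any $\xi$ with $\J\xi=0$ and $\|\xi\|_{1/2}<\infty$ equals the tangent vector with the same initial data.

\section{Poisson Bracket}

Pulling the canonical two-form $\int dx\,\delta Q\wedge\delta P$ back by \eqref{mom} gives the exact two-form
\begin{equation}
\begin{aligned}
\omega_t(\xi,\eta)={}&\xi\cdot\dot\eta-\dot\xi\cdot\eta\\
&+2\iint_{s<t<s'}\! ds\,ds'\;k(s'-s)\big[(q\cdot\xi)(s)\,(q\cdot\eta)(s')-(\xi\leftrightarrow\eta)\big].
\end{aligned}
\label{omega}
\end{equation}
For arbitrary paths $\xi$ and $\eta$, differentiation yields
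\begin{equation}
\frac{d}{dt}\,\omega_t(\xi,\eta)=\xi\cdot\J\eta-\eta\cdot\J\xi .
\label{green}
\end{equation}
On tangent vectors, $\omega=\omega_t$ is thus independent of $t$.

Let $\delta_\eta H$ be the first variation of $H$ at a solution. By \eqref{noether}, \eqref{green} and $\J\dot q=0$, both $\delta_\eta H(t)$ and $\omega_t(\dot q,\eta)$ have time derivative $\dot q\cdot\J\eta$. Cutting $\eta$ off outside a large window shows that their constant difference is zero. This is Hamilton's equation,
\begin{equation}
\omega(\dot q,\,\cdot\,)=dH .
\label{hameq}
\end{equation}

To invert $\omega$ we follow Peierls \cite{peierls}. His method needs retarded and advanced solutions, whose construction can be obstructed in non-local theories \cite{befk}. Here they follow from Lemma~\ref{lemest} by duality.

\begin{lemma}\label{lemnondeg}
For each $f\in C_c^\infty(\R,\R^N)$ there is a tangent vector $\eta_f$ such that $\omega(\xi,\eta_f)=\int dt\,\xi\cdot f$ for all tangent vectors $\xi$. In particular, $\omega$ is non-degenerate.
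\end{lemma}

{\em Proof.} Let $\phi\in C_c^\infty(\R,\R^N)$. Apply Lemma~\ref{lemest}(ii) with $\mu=\hf$, placing the origin of time to the left, respectively to the right, of the supports of $\phi$ and $\J\phi$. The initial data vanish there, so
\[
\sup e^{\mp t/2}|\phi|\le K\sup e^{\mp t/2}|\J\phi| .
\]
The constant is independent of $\phi$, since $\Lambda(q(t),\dot q(t))$ is bounded. Thus $e^{\mp t/2}\J\phi\mapsto\int f\cdot\phi$ is a bounded linear functional on a subspace of $C_0(\R,\R^N)$. By the Hahn--Banach and Riesz theorems, there are vector measures $\eta_\pm$ such that $e^{\pm t/2}\eta_\pm$ is finite and $\int\eta_\pm\cdot\J\phi=\int f\cdot\phi$ for all $\phi$. In other words, $\J\eta_\pm=f$ as distributions.

By this equation, $\ddot\eta_\pm$ is also a measure. Both $\eta_\pm$ and $\ddot\eta_\pm$ have mass $O(e^{\mp t/2})$ on $[t-1,t+1]$. It follows that $|\eta_\pm|+|\dot\eta_\pm|=O(e^{\mp t/2})$, and the equation then shows that $\eta_\pm$ is smooth. Hence $\eta_f=\eta_--\eta_+$ is a tangent vector.

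For a tangent vector $\xi$ we have $\omega_t(\xi,\eta_\pm)\to0$ as $t\to\pm\infty$, because $\mu_0<\hf$. Integrating \eqref{green} gives
\[
\omega_0(\xi,\eta_-)=\int_{-\infty}^0\! dt\;\xi\cdot f,\qquad
\omega_0(\xi,\eta_+)=-\int_0^\infty\! dt\;\xi\cdot f .
\]
Subtracting the two equations proves the lemma. \proofbox

The Poisson bracket of smeared positions is therefore $\{\int f\cdot q,\int h\cdot q\}=\int h\cdot\eta_f$.

\section{Local Formulation}

We now collect the results, in the units of \eqref{quartic}.

\begin{theorem}\label{thlocal}
For each $r\ge3$ there is a constant $\Lambda_0$, depending only on $\kappa$, $N$ and $r$, such that initial data with $\Lambda(q_0,v_0)\ge\Lambda_0$ belong to exactly one solution. If $m^2\ge\Lambda_0$, this covers all data, and the following statements hold.
\begin{itemize}
\item[(a)] There is a $C^r$ function $\mathcal U\ge m^2$ on $\R^{2N}$ such that the non-local equation \eqref{quartic} has the same solutions as
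\begin{equation}
\ddot q+\mathcal U(q,\dot q)\,q=0 .
\label{ode}
\end{equation}
\item[(b)] The form $\omega$ is symplectic on the space $\R^{2N}$ of solutions, and time translation is the Hamiltonian flow of $H$.
\item[(c)] The Hamiltonian is proper, and it is positive except at the origin. For $N=1$ every solution is periodic.
\end{itemize}
\end{theorem}

{\em Proof.} Existence is Theorem~\ref{thexist}, and uniqueness is Lemma~\ref{lemest}. Put $\mathcal U(z)=m^2+(k*|q_z|^2)(0)$, which is $C^r$. By uniqueness and translation invariance, every solution has $U(t)=\mathcal U(q(t),\dot q(t))$ and hence solves \eqref{ode}. These solutions exhaust the initial data of \eqref{ode}, which proves (a). Part (b) is Lemma~\ref{lemnondeg} together with \eqref{hameq}.

Positivity and properness follow from $m^2\rho_*\le2H$ and \eqref{landau}. The vector field of \eqref{ode} vanishes only at the origin, so by (b) this is the only critical point of $H$. For $N=1$ the other level sets are compact curves without rest points, so the motion is periodic. \proofbox

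In the original units the condition reads $m\Delta\ge\sqrt{\Lambda_0}$. It restricts neither the coupling nor the energy. We have not computed $\Lambda_0$, because Lemma~\ref{lemconst} rests on a compactness argument.

\section{Ostrogradski's Modes}

One might suspect that \eqref{model} is a local action in disguise. However, the infinitely many modes expected from Ostrogradski's construction are present in the linearized theory. Take $N=2$, identify $\R^2$ with $\mathbb C$, and consider the circular solution $q=ae^{i\Omega t}$ with $a>0$ and $\Omega^2=m^2+a^2$. For $\xi=(X+iZ)e^{i\Omega t}$, the equation $\J\xi=0$ reads
\begin{equation}
\ddot X-2\Omega\dot Z+2a^2\,k*X=0,\qquad\ddot Z+2\Omega\dot X=0 .
\end{equation}
It is solved by $X={\rm Re}\,e^{pt}$ and $\dot Z=-2\Omega X$ whenever
\begin{equation}
p^2+4\Omega^2+2a^2\int\! dx\;k(x)\,e^{px}=0 .
\end{equation}
The left side is even, entire and of exponential type. If it had finitely many zeros, Hadamard's theorem would make it a polynomial. That is impossible, since the integral equals $1$ at $p=0$ and tends to $0$ along the imaginary axis. Each vertical strip contains only finitely many zeros, because the integral is bounded there. Hence there are modes with arbitrarily large growth rates.

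Under the hypothesis $m^2\ge\Lambda_0$ of Theorem~\ref{thlocal}, only a $2N$-dimensional space of linearized solutions is tangent to the true solutions. Counting the zeros of the linearized equation therefore overcounts the degrees of freedom of this theory.

\section{Non-Monotone Case}

Finally, we show that monotonicity of the kernel cannot be weakened to positivity. Take a non-zero solution from Theorem~\ref{thlocal} with $N=1$ and period $T$. It changes sign, since $Uq$ has zero mean, so $\rho$ is not constant. Let $A(x)$ be the average of $\rho(t)\rho(t+x)$ over a period. It is even and $T$-periodic, with $A''(0)<0$. For small $\epsilon>0$ and integers $n>1/T$, put
\begin{equation}
\psi=k\,\big(\hf+\epsilon A'\big),\qquad k_n(x)=\psi(x-nT)+\psi(-x-nT).
\end{equation}
Each $k_n$ is smooth, even, non-negative and compactly supported. Since $\psi(x)+\psi(-x)=k(x)$, we have $k_n*\rho=k*\rho$. So the same $q$ solves the theory with kernel $k_n$.

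Formula \eqref{hpair} does not use monotonicity. When it is averaged over a period, the only term that depends on $n$ is
\begin{equation}
\int_0^\infty\! dx\;x\,k_n'(x)A(x)=\int\! dx\;x\,\psi'(x)A(x)-nT\epsilon\int\! dx\;k(x)A'(x)^2 .
\end{equation}
It tends to $-\infty$ as $n\to\infty$. For large $n$, the quartic oscillator with kernel $k_n$ thus has a periodic solution of negative energy.

\end{document}
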